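# Two spanning trees: a short bijective proof of the formula for full reflection factorizations in $G(m,p,n)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douvropoulos, Lewis and Morales expressed the generating function for full reflection factorizations in $G(m,p,n)$ through those of a symmetric group and a cyclic group. We give a short, self-contained proof. Once the underlying transpositions and the diagonal factors are fixed, one spanning tree normalizes the remaining labels, and a second spanning tree solves the equation for the product. The labels outside the two trees are free, and fullness is a single gcd condition on them. No subgroups are classified or counted.

## 1. The theorem

Let $p\mid m$, and put $A=\mathbb Z/m\mathbb Z$, $\zeta=\exp(2\pi\sqrt{-1}/m)$ and $[n]=\{1,\dots,n\}$. Let $v_1,\dots,v_n$ be the standard basis of $\mathbb C^n$, and $\varepsilon_1,\dots,\varepsilon_n$ that of $A^n$. For $u\in\mathfrak S_n$ and $\beta\in A^n$, write $[u;\beta]$ for the matrix
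$$v_i\longmapsto \zeta^{\beta_i}v_{u(i)}.$$
These matrices form the group $G(m,1,n)$. The *color* of a cycle $C$ of $u$ is $\sum_{i\in C}\beta_i$, and the color of the element is $\operatorname{col}[u;\beta]=\sum_i\beta_i$.

The group $W=G(m,p,n)$ is the normal subgroup of elements whose color lies in $pA$. It has two kinds of reflections:

* the *transposition-like* reflections $[(i\,j);\,x(\varepsilon_i-\varepsilon_j)]$, with $i<j$ and *label* $x\in A$;
* the *diagonal* reflections $[\mathrm{id};\,c\,\varepsilon_i]$, with $0\ne c\in pA$.

A factorization of an element of a reflection group into reflections is *full* if its factors generate the group. Let $\mathcal F_{m,p,n}(g;z)$ be the exponential generating function of the full factorizations of $g\in G(m,p,n)$, counted by length. Let $\mathcal F_{\mathfrak S_n}$ be the same series for $\mathfrak S_n=G(1,1,n)$.

For $q\mid m$ and $y_1,y_2,\ldots\in A$, the number $\gcd(q,y_1,y_2,\dots)$ is the divisor $h$ of $m$ such that $q,y_1,y_2,\dots$ generate the subgroup $hA$.

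**Theorem 1** (Douvropoulos–Lewis–Morales [DLM, Theorem 4.1]). *Let $n\ge2$. Let $g=[\sigma;\alpha]\in G(m,p,n)$ have $k$ cycles, of colors $a_1,\dots,a_k$, and let $d=\gcd(p,a_1,\dots,a_k)$. Then*
$$
\mathcal F_{m,p,n}(g;z)=\frac1{m^{n-1}}\;\mathcal F_{m,p,1}\big(\zeta^{\operatorname{col}g};\,nz\big)\sum_{r\mid d}\mu(r)\,r^{n+k-2}\,\mathcal F_{\mathfrak S_n}\Big(\sigma;\frac mr z\Big).
$$

The hypothesis $n\geq2$ is implicit in [DLM]. For $n=1$ the formula is a tautology if $p=1$. If $n=1$ and $p>1$ it is false, because $d=p$ and the right side vanishes.

### Previous work

The only earlier proof I know is that of [DLM, §4]. Following Lewis–Morales [LM] and Polak–Ross [PR], it projects factorizations to a smaller group and counts their lifts. Its ingredients are:

1. a lifting lemma quoted from [PR];
2. the classification of the subgroups generated by connected sets of reflections;
3. a generation criterion and a fiber count, which reduce $G(m,p,n)$ to $G(p,p,n)$;
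4. a count of the conjugates of each $G(p/r,p/r,n)$ that contain a given element, with a proof that they all contain equally many lifts;
5. Möbius inversion over these subgroups, which reduces $G(p,p,n)$ to $\mathfrak S_n$.

Polak and Ross [PR] count connected factorizations. Fesler–Gorodkov–Karev [FGK] and Fesler–Gorodkov [FG] count all factorizations by cut-and-join equations. These papers do not impose fullness.

### What is new

We replace this two-stage reduction by one explicit bijection, Theorem 2 below. We keep the idea of counting lifts, and we need a generation criterion, which takes a few lines (Step 2). The lifting lemma, the intermediate group, the classification, the count of conjugates and the inversion over subgroups all disappear. The Möbius function enters only at the end, to expand a gcd condition.

The bijection also explains the shape of the formula. The exponent $n+k-2=(n-1)+(k-1)$ is the total number of edges in two trees. The Jordan totient, which emerges in [DLM] from a cancellation, counts the choices of labels outside those trees.

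The tools are classical. Normalizing along a spanning tree is standard for voltage graphs [GT], and graph criteria for generation in the style of Step 2 appear in work of Shi [Sh]. The token routes of Step 3 are the ordered edge walks of [PR]. Dual graphs of factorizations are studied in [GY, Ap]. The pair of trees is modelled on the tree–cotree decomposition of an embedded graph [Ep]. These references are for credit only: the proof assumes no result from them.

## 2. Reduction to a bijection

The *skeleton* of a reflection factorization is the word obtained by replacing each transposition-like factor by its transposition. Diagonal factors are kept unchanged. Call a word in transpositions and diagonal reflections of $W$ an *admissible skeleton* if

* its transpositions, in order, form a full factorization of $\sigma$ in $\mathfrak S_n$, and
* the colors of its diagonal letters generate $pA$ and have sum $\operatorname{col}g$.

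Every full factorization of $g$ has an admissible skeleton, because $W\to\mathfrak S_n$ and $\operatorname{col}\colon W\to pA$ are surjective homomorphisms.

**Theorem 2.** *In the setting of Theorem 1, fix an admissible skeleton with $\ell$ transpositions, and put $f=\ell-(n-1)-(k-1)$. Then $f\ge0$, and the full factorizations of $g$ with this skeleton are in bijection with*
$$
A^{k-1}\times\{\,y\in A^{f}:\gcd(d,y_1,\dots,y_f)=1\,\}.
$$

*Proof of Theorem 1 from Theorem 2.* For $r\mid d$, exactly $(m/r)^f$ vectors in $A^f$ have all entries divisible by $r$. So the set in Theorem 2 has size
$$
m^{k-1}\sum_{r\mid d}\mu(r)\Big(\frac mr\Big)^{f}
=\frac1{m^{n-1}}\sum_{r\mid d}\mu(r)\,r^{n+k-2}\Big(\frac mr\Big)^{\ell}. \tag{1}
$$
Let $P_\ell$ count the full factorizations of $\sigma$ of length $\ell$. Let $Q_j$ count those of $\zeta^{\operatorname{col}g}$ in $G(m,p,1)\cong pA$ of length $j$. An admissible skeleton is a shuffle of one factorization of each kind, together with a choice of one of $n$ coordinates for each diagonal letter. Hence there are
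$$
\binom{\ell+j}{j}\,P_\ell\,Q_j\,n^j \tag{2}
$$
admissible skeletons with $\ell$ transpositions and $j$ diagonal letters. Multiply (1) by (2) and by $z^{\ell+j}/(\ell+j)!$, and sum over $\ell$ and $j$. ∎

## 3. Proof of Theorem 2

Regard each occurrence of a transposition $(i\,j)$ in the skeleton as an edge joining $i$ and $j$. These $\ell$ edges form a multigraph on $[n]$, which is connected because the transpositions generate $\mathfrak S_n$. Call its edge set $E$, and fix a spanning tree $T\subseteq E$.

A word in reflections with the given skeleton is the same thing as a *labelling* $x\in A^E$. Its product $w(x)$ has underlying permutation $\sigma$. Call a labelling *full* if its factors generate $W$, and *normalized* if it vanishes on $T$. We must describe the full labellings with $w(x)=g$.

### Step 1. Normalize along the first tree

For $b\in A^n$, conjugation by $D_b=[\mathrm{id};b]$ changes $[u;\beta]$ by the rule
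$$\beta_i\longmapsto\beta_i+b_{u(i)}-b_i.$$
So conjugating all factors by $D_b$ keeps the skeleton and adds $b_j-b_i$ to the label of each edge $(i\,j)$, $i<j$. It preserves fullness, since $W$ is normal in $G(m,1,n)$.

A vector $b$ with $b_1=0$ is determined by its differences along the tree $T$, and these differences are arbitrary. Therefore every labelling $x$ is, in exactly one way, the conjugate of a normalized labelling $y$ by some $D_b$ with $b_1=0$.

Write $w(y)=[\sigma;\beta]$. The equation $w(x)=g$ becomes
$$b_{\sigma(i)}-b_i=\alpha_i-\beta_i\qquad(i\in[n]).$$
It is solvable for $b$ exactly when the right side sums to zero around each cycle of $\sigma$, that is, when
$$
\text{each cycle of $\sigma$ has the same color in $w(y)$ as in $g$.} \tag{3}
$$
In that case $b$ may be chosen freely at one point of each of the $k-1$ cycles not containing $1$, and is then determined. This gives the factor $A^{k-1}$. It remains to describe the full normalized labellings that satisfy (3).

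### Step 2. Fullness is a gcd condition

*A normalized labelling $y$ is full if and only if $h:=\gcd(p,(y_e)_{e\in E})$ equals $1$.*

If $h>1$, all factors lie in the subgroup $\{[u;\nu]:\nu\in(hA)^n\}$. This subgroup omits the reflection $[(1\,2);\varepsilon_1-\varepsilon_2]$, so $y$ is not full.

Suppose $h=1$, and let $H\le W$ be the group generated by the factors. The factors on $T$ are ordinary transpositions, and they generate all permutation matrices. Since $[u;\nu]=[u;0][\mathrm{id};\nu]$, it follows that
$$H=\{[u;\nu]:u\in\mathfrak S_n,\ \nu\in M\}$$
for a subgroup $M\le A^n$ that is stable under permuting coordinates.

The colors of the diagonal letters generate $pA$, so $M$ contains $p\varepsilon_1$, and hence $p(\varepsilon_1-\varepsilon_2)$. It also contains $y_e(\varepsilon_1-\varepsilon_2)$ for every edge $e$. As $h=1$, it contains $\varepsilon_1-\varepsilon_2$, and hence every $\varepsilon_i-\varepsilon_j$. These vectors and $p\varepsilon_1$ generate all vectors with coordinate sum in $pA$. Thus $H=W$.

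### Step 3. Condition (3) is a flow equation on a connected graph

Place a token at each position $i\in[n]$, to follow the basis vector $v_i$. Apply the factors in the order in which they act, from right to left.

* At an edge $e=(i\,j)$, $i<j$, the tokens at $i$ and $j$ change places. The one leaving $i$ collects $y_e$, and the other collects $-y_e$.
* At a diagonal letter $[\mathrm{id};c\,\varepsilon_i]$, the token at $i$ collects $c$.

The token that starts at $i$ ends at $\sigma(i)$ and collects $\beta_i$ in total. Its route depends only on the skeleton.

Let $C_1,\dots,C_k$ be the cycles of $\sigma$, with $C_s$ of color $a_s$ in $g$. Say that a token *belongs* to the cycle in which it starts. Define a directed multigraph $\Gamma^*$ with vertices $C_1,\dots,C_k$ and edge set $E\setminus T$. The edge $e$ runs from the cycle of the token that collects $-y_e$ to the cycle of the token that collects $y_e$. Loops are allowed, and $\Gamma^*$ does not depend on $y$.

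For normalized $y$, condition (3) now reads
$$
\sum_{e\text{ into }C_s}y_e\;-\sum_{e\text{ out of }C_s}y_e\;=\;a_s-c_s\qquad(s=1,\dots,k), \tag{4}
$$
where $c_s\in pA$ is the total that the tokens of $C_s$ collect at diagonal letters. The $c_s$ depend only on the skeleton, and $\sum_s c_s=\operatorname{col}g=\sum_s a_s$. So the sum of the $k$ equations is $0=0$.

*The graph $\Gamma^*$ is connected, ignoring directions.*

Let $S\subseteq[n]$ be the union of the cycles in one component, and paint red the tokens that start in $S$. An edge outside $T$ swaps two red tokens or two unpainted ones, so it does not change the set of positions held by red tokens. The final set of red positions is therefore $\rho(S)$, where $\rho$ is the product, in order, of the transpositions in $T$ alone. This final set is also $\sigma(S)=S$. Hence $\rho(S)=S$.

But $\rho$ is an $n$-cycle, as Dénes observed [Dé]. Indeed, each successive edge of $T$ joins two components of the forest formed by the earlier ones. By induction these components are the cycles of the partial product, and the new transposition merges two of them. So $S=[n]$, and $\Gamma^*$ is connected.

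### Step 4. Solve along the second tree

Fix a spanning tree $T^*$ of $\Gamma^*$. Call the edges outside $T\cup T^*$ *free*. There are $\ell-(n-1)-(k-1)=f$ of them, so $f\ge0$.

Give the free edges arbitrary labels $y_1,\dots,y_f$. At a leaf of $T^*$, equation (4) has just one unknown, with coefficient $\pm1$. Solve for it, delete the leaf, and repeat until one vertex remains. The equation at that vertex holds automatically, because the equations sum to $0=0$. Thus *every choice of free labels extends to exactly one normalized labelling satisfying* (3).

In this solution, every label is an integer combination of the free labels and the elements $a_s-c_s$. Conversely, (4) writes every $a_s-c_s$ as an integer combination of labels. Since $c_s\in pA$, we obtain
$$
\gcd\big(p,(y_e)_{e\in E}\big)=\gcd(p,a_1,\dots,a_k,y_1,\dots,y_f)=\gcd(d,y_1,\dots,y_f).
$$
By Step 2, the labelling is full exactly when this number is $1$. Together with Step 1, this proves Theorem 2. ∎

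## 4. The Jordan totient, and an example

The genus $\gamma$ of a transitive factorization of $\sigma$ into $\ell$ transpositions is defined by $\ell=n+k-2+2\gamma$. So the number of free edges is $f=2\gamma$. Let $J_f(d)$ be the Jordan totient, the number of $f$-tuples that generate $\mathbb Z/d\mathbb Z$. In particular, $J_0(d)$ is $1$ for $d=1$ and $0$ otherwise. Reducing the free labels modulo $d$ gives the following.

**Corollary 3.** *Each admissible skeleton whose transpositions form a factorization of genus $\gamma$ is the skeleton of exactly*
$$m^{k-1}\,(m/d)^{2\gamma}\,J_{2\gamma}(d)$$
*full factorizations of $g$.*

For instance, take $p=m$, so that there are no diagonal letters. Let $H_\gamma(\sigma)$ be the number of transitive transposition factorizations of $\sigma$ of genus $\gamma$.

* If $d=1$, the shortest full factorizations of $g$ have genus $0$, and there are $m^{k-1}H_0(\sigma)$ of them.
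* If $d>1$, genus $0$ offers no free label with which to lower the gcd. The shortest full factorizations then have genus $1$, and there are $m^{k+1}d^{-2}J_2(d)H_1(\sigma)$ of them.

These are the leading-term formulas of [DLM] for $G(m,m,n)$, obtained without cancellation.

**Example.** Let $W=G(m,m,2)$ and $g=\mathrm{id}$, so that $k=2$ and $d=m$. The only skeleton of length $4$ is $(1\,2)(1\,2)(1\,2)(1\,2)$. Call its edges $e_1,\dots,e_4$ in the order in which they act, and take $T=\{e_1\}$ and $T^*=\{e_2\}$. The token starting at $1$ collects $-y_{e_2}+y_{e_3}-y_{e_4}$, so (4) says $y_{e_2}=y_{e_3}-y_{e_4}$. The labelling is full exactly when $\gcd(m,y_{e_3},y_{e_4})=1$.

Hence the identity has $mJ_2(m)$ full factorizations of length $4$. For $m=3,5,6$ this gives $24,120,144$, in agreement with the series for $A_2$, $I_2(5)$ and $G_2$ listed in [DLM].

## References

[Ap] N. Apostolakis, *A duality for labeled graphs and factorizations with applications to graph embeddings and Hurwitz enumeration*, arXiv:1804.01214.

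[Dé] J. Dénes, *The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs*, Publ. Math. Inst. Hungar. Acad. Sci. 4 (1959), 63–70.

[DLM] T. Douvropoulos, J. B. Lewis and A. H. Morales, *Hurwitz numbers for reflection groups I: Generatingfunctionology*, arXiv:2112.03427.

[Ep] D. Eppstein, *Dynamic generators of topologically embedded graphs*, Proc. 14th ACM–SIAM Symposium on Discrete Algorithms (2003), 599–608.

[FG] R. Fesler and D. Gorodkov, *Cut-and-join equations for $G(m,p,n)$*, arXiv:2612.09822.

[FGK] R. Fesler, D. Gorodkov and M. Karev, *Hurwitz numbers for reflection groups $G(m,1,n)$*, arXiv:2403.01963.

[GT] J. L. Gross and T. W. Tucker, *Topological Graph Theory*, Wiley, 1987.

[GY] I. Goulden and A. Yong, *Tree-like properties of cycle factorizations*, J. Combin. Theory Ser. A 98 (2002), 106–117.

[LM] J. B. Lewis and A. H. Morales, *Factorization problems in complex reflection groups*, Canad. J. Math. 73 (2021).

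[PR] E. Polak and D. Ross, *Polynomiality of factorizations in reflection groups*, Canad. J. Math. 75 (2023); arXiv:2004.13213.

[Sh] J.-Y. Shi, *Congruence classes of presentations for the complex reflection groups $G(m,1,n)$ and $G(m,m,n)$*, Indag. Math. (N.S.) 16 (2005), 267–288.
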